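# A short proof that the XY mass is the slope of the surface tension at zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Lammers proved that the surface tension of the height function dual to the planar XY model satisfies $sm\le f_\beta(s)-f_\beta(0)\le sm+cs^2/2$, where $m$ is the XY mass and $c$ is universal. Their proof rests on Russo–Seymour–Welsh theory for height functions. We give a short proof without percolation. Path reversal shows that multipoint XY correlations satisfy the octahedron recurrence as an inequality, and a discrete maximum principle turns this into the upper bound. The only result quoted in the proof is Ginibre's inequality.

## 1. The theorem

Fix $\beta>0$, let $\Lambda_R$ be the nearest-neighbour graph on $[-R,R]^2\cap\mathbb Z^2$, and let $\|\cdot\|$ be the sup norm. A *charge* is a finitely supported integer function $a$ on vertices. Its *sources* and *sinks* are the vertices where it is positive and negative, respectively. For a finite subgraph $G$ of $\mathbb Z^2$, put
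$$
Z_G(a)=\int e^{i a\cdot\theta}\exp\Big(\beta\sum_{uv\in E(G)}\cos(\theta_u-\theta_v)\Big)\prod_{v\in V(G)}\frac{d\theta_v}{2\pi},
\qquad F_G(a)=\frac{Z_G(a)}{Z_G(0)} .
$$
The two-point function is $g_G(x,y)=F_G(\delta_x-\delta_y)$. With $g=\lim_R g_{\Lambda_R}$, the *mass* is
$$
m=m(\beta)=\lim_{k\to\infty}-\tfrac1k\log g(0,ke_1).
$$

A height function of slope $s$ is an integer function $h$ on the faces of $\mathbb Z^2$ that border an edge of $\Lambda_R$. On each such face outside the box, with centre $x$, it must equal $\lfloor sx_1\rfloor$. Write $\nabla_eh$ for the difference of the heights on the two sides of an edge $e$, and set
$$
Z^s_R=\sum_h\prod_{e\in E(\Lambda_R)}I_{\nabla_eh}(\beta),
\qquad
I_k(\beta)=\sum_{i,j\ge0,\ i-j=k}\frac{(\beta/2)^{i+j}}{i!\,j!}.
$$
As in [DL], the *free energy*, or *surface tension*, is $f_\beta(s)=\lim_R-(2R)^{-2}\log Z_R^s$.

**Theorem.** *For every $\beta\in(0,\infty)$ and every $s\in(0,1/10]$,*
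$$
s\,m(\beta)\ \le\ f_\beta(s)-f_\beta(0)\ \le\ s\,m(\beta)+480\,s^2 .
$$

This contains the main theorem of Durand and Lammers [DL], with $c=960$. Its stated consequences follow at once:

- The right derivative satisfies $f'_\beta(0)=m(\beta)$.
- If $m(\beta)=0$, then $f_\beta(s)-f_\beta(0)\le cs^2/2$, and $f''_\beta(0)\le c$ whenever it exists.
- Exactly as in [DL], Lammers's earlier identity $m_{\rm Height}=2m$ for the decay rate of the height covariance [La2] gives $2m=m_{\rm Height}=2f_\beta'(0)$. That identity is not used below.

**Previous work.** The only earlier proof I know is that of [DL], which gives an unspecified $c$ for $s<1/1000$. It obtains the lower bound from the FKG inequality. For the upper bound it extends the height function to a cable graph and runs two exploration arguments. These use the absolute-value FKG inequality and two crossing estimates imported from [La1], one of which is the pushing lemma.

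The second exploration [DL, §8] can be omitted, because Ginibre's inequality already covers multipoint correlations. This leaves the main difficulty, the "reverse Ginibre inequality" that [DL] derives from the pushing lemma.

**What is new.** The proof below uses no cable graph, FKG inequality, crossing estimate or reverse Ginibre inequality. It does not use convexity of $f_\beta$ or the existence of the BKT phase. The new step is Section 4: a three-term inequality, followed by an inspection of the point where an explicit function is maximal. The explicit constant and the larger range of $s$ are by-products.

The other steps are variants of known arguments, and are proved in full. For a single walk, the counting statement behind Lemma 1 is essentially Lieb's conjecture [Li], proved by Rivasseau [Ri]. Path reversal and colour switching for XY currents were developed by van Engelenburg and Lis [EL]. The consequences in Section 3 are classical in substance [Br, Si, Li, Ri, EL], and Lemma 5 is a standard subadditivity argument (compare [Sh]).

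## 2. Currents and an exchange inequality

**Ginibre's inequality** [Gi] states that, in a finite XY model with nonnegative couplings, $\cos(a\cdot\theta)$ and $\cos(a'\cdot\theta)$ have nonnegative covariance for all integer vectors $a,a'$. Differentiating in the couplings shows that, for every charge $a$, *$F_G(a)$ is nondecreasing in $G$ and in $\beta$*. For infinite $G$ we define $F_G$ as the increasing limit over finite subgraphs. It is invariant under the symmetries of $G$.

A *current* $\mathbf n$ assigns a nonnegative integer to each directed edge. Its divergence is outflow minus inflow. Expanding the exponential gives
$$
Z_G(a)=\sum_{\operatorname{div}\mathbf n=a}W(\mathbf n),
\qquad W(\mathbf n)=\prod_{e}\frac{(\beta/2)^{\mathbf n_e}}{\mathbf n_e!}. \tag{1}
$$
In particular $0\le F_G(a)=F_G(-a)\le1$.

Given a height function of slope $s$, let the net flow along a directed edge be the height on its right minus the height on its left. This is a bijection onto the integer flows on $\Lambda_R$ with divergence
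$$
a_R=\sum_{i=-R}^{R}\Big(\lfloor s(i+\tfrac12)\rfloor-\lfloor s(i-\tfrac12)\rfloor\Big)\big(\delta_{(i,-R)}-\delta_{(i,R)}\big).
$$
Grouping the currents in (1) by their net flow gives $Z_R^s=Z_{\Lambda_R}(a_R)$. Hence
$$
\tau_\beta(s):=f_\beta(s)-f_\beta(0)=\lim_{R\to\infty}-\frac1{4R^2}\log F_{\Lambda_R}(a_R). \tag{2}
$$
By Ginibre's inequality, $\tau_\beta(s)$ is nonincreasing in $\beta$.

**Lemma 1 (exchange).** *Let $H\subseteq G$ be subgraphs of $\mathbb Z^2$. Let $Y\subseteq V(H)$ be a finite set containing every vertex of $H$ incident to an edge in $E(G)\setminus E(H)$. Let $a$ and $b$ be charges on $G$ and $H$, respectively. Suppose that $x_1,\dots,x_k\in V(H)\setminus Y$ and*
$$
a-b\ \ge\ \kappa:=\delta_{x_1}+\dots+\delta_{x_k}\qquad\text{on }V(H)\setminus Y .
$$
*Then, with $c_{\mathbf y}=\sum_{i}(\delta_{x_i}-\delta_{y_i})$,*
$$
F_G(a)F_H(b)\le\sum_{\mathbf y\in Y^k}F_G(a-c_{\mathbf y})\,F_H(b+c_{\mathbf y}).
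$$

*Proof.* By taking limits, we may assume that $G$ is finite. Fix a current $\mathbf n$ on $G$ with divergence $a+b$, and draw $\mathbf n_e$ distinguishable arrows along each directed edge $e$. Let $\mathcal B(b')$ be the family of sets of these arrows that lie in $H$ and have divergence $b'$. Since $W(\mathbf n-\mathbf n')W(\mathbf n')=W(\mathbf n)\prod_e\binom{\mathbf n_e}{\mathbf n'_e}$, we have
$$
Z_G(a+b-b')\,Z_H(b')=\sum_{\operatorname{div}\mathbf n=a+b}W(\mathbf n)\,|\mathcal B(b')| .
$$
It therefore suffices to show, for each $\mathbf n$, that $|\mathcal B(b)|\le|\mathcal B'|$, where $\mathcal B'=\bigcup_{\mathbf y}\mathcal B(b+c_{\mathbf y})$.

For a set $B$ of arrows, let $D_B$ be the directed multigraph obtained from $\mathbf n$ by reversing the arrows in $B$. If $B\in\mathcal B(b)$, then $D_B$ has divergence $a-b$. Its degrees thus satisfy
$$
\operatorname{out}(v)\ge\operatorname{in}(v)+\kappa_v\qquad\text{for }v\in V(H)\setminus Y. \tag{3}
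$$
Run $k$ walks in $D_B$, one after another, from $x_1,\dots,x_k$. Each step follows a uniformly chosen outgoing arrow that no walk has yet used, and each walk stops on reaching $Y$. The walks stay in $H$, and by (3) they never get stuck. An outcome $\gamma$ with $d_v$ departures from each vertex $v$ has probability
$$
P(B,\gamma)=\prod_v\prod_{j=0}^{d_v-1}\frac1{\operatorname{out}(v)-j}.
$$

Let $B'$ be the symmetric difference of $B$ and the set of arrows used by $\gamma$. If the walks end at $\mathbf y$, then $B'\in\mathcal B(b+c_{\mathbf y})$. The graph $D_{B'}$ is $D_B$ with the walks reversed, so its in-degree at $v\in V(H)\setminus Y$ is $\operatorname{in}(v)+\kappa_v$.

Now run the same procedure in $D_{B'}$, again from $x_1,\dots,x_k$, but walk *against* the arrows and abort if stuck. By (3), this produces $\gamma$ with probability
$$
P'(B',\gamma)=\prod_v\prod_{j=0}^{d_v-1}\frac1{\operatorname{in}(v)+\kappa_v-j}\ \ge\ P(B,\gamma).
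$$
The map $(B,\gamma)\mapsto(B',\gamma)$ is injective, so
$$
|\mathcal B(b)|=\sum_{B\in\mathcal B(b)}\sum_\gamma P(B,\gamma)\le\sum_{B'\in\mathcal B'}\sum_\gamma P'(B',\gamma)\le|\mathcal B'| .\qquad\square
$$

## 3. Classical consequences and the lower bound

For $x\neq y$, apply Lemma 1 with $H=G$, $a=\delta_x-\delta_y$, $b=\delta_y-\delta_z$, $\kappa=\delta_x$ and $Y=\{y\}$. This gives
$$
g_G(x,y)\,g_G(y,z)\le g_G(x,z). \tag{4}
$$
By subadditivity, $m$ is finite and $g(0,ke_1)\le e^{-mk}$. By reflection symmetry and (4), $g(0,z)^2\le g(0,2z_ie_i)$ for $i=1,2$. Hence, for every $G$,
$$
g_G(x,y)\le e^{-m\|x-y\|}. \tag{5}
$$

Next let $y$ be a sink of a charge $c$. Apply Lemma 1 with $H=G$, $a=-c$, $b=0$, $\kappa=\delta_y$, and $Y$ the set of sources of $c$. With (5), this gives a rule for *removing a sink*:
$$
F_G(c)\le\sum_{x:\,c_x>0}e^{-m\|x-y\|}\,F_G(c-\delta_x+\delta_y). \tag{6}
$$
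Induction on $N$ and the triangle inequality yield
$$
F_G\Big(\sum_{i=1}^N(\delta_{x_i}-\delta_{y_i})\Big)\le N!\,\exp\Big(-m\Big\|\sum_{i=1}^N(x_i-y_i)\Big\|\Big). \tag{7}
$$

**Proof of the lower bound.** The charge $a_R$ consists of $N=2sR+O(1)$ source–sink pairs, each with displacement $2Re_2$. By (7), $F_{\Lambda_R}(a_R)\le N!\,e^{-2mRN}$. Since $\log N!=o(R^2)$, (2) gives $\tau_\beta(s)\ge sm$. $\square$

We also need two consequences of the Simon–Lieb argument.

**Lemma 2.**

*(a) The mass is continuous on $(0,\infty)$ and tends to $\infty$ as $\beta\to0$.*

*(b) For even $L\geq2$, the slab $S=\mathbb Z\times\{0,\dots,L\}$ satisfies $g_S(0,Le_2)\ge e^{-mL}/(4L)^2$.*

*Proof.* Let $Y=\{y:\|y\|=\ell\}$ and $\varphi_\ell=\sum_{y\in Y}g_{\Lambda_\ell}(0,y)$. For $\|z\|\ge\ell$, Lemma 1 with $G=\mathbb Z^2$, $H=\Lambda_\ell$, $a=\delta_0-\delta_z$, $b=0$ and $\kappa=\delta_0$ gives
$$
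g(0,z)\le\varphi_\ell\max_{y\in Y}g(y,z).
$$
Iterating, $g(0,j\ell e_1)\le\varphi_\ell^{\,j}$. Together with (5), this shows that
$$
e^{-m\ell}\le\varphi_\ell\le8\ell\,e^{-m\ell}.
$$
So $m$ is the uniform limit of the continuous functions $\beta\mapsto-\ell^{-1}\log\varphi_\ell$. Also $e^{-m}\le\varphi_1\to0$ as $\beta\to0$. This proves (a).

For (b), take $\ell=L/2$. By symmetry, some $y=(i,\ell)$ on the top side has $g_{\Lambda_\ell}(0,y)\ge e^{-m\ell}/(8\ell)$, and so does $\bar y=(i,-\ell)$. By (4), $g_{\Lambda_\ell}(\bar y,y)\ge e^{-mL}/(4L)^2$. Translate $\Lambda_\ell$ into $S$ and use Ginibre's inequality. $\square$

## 4. The key step: a maximum principle

Fix an integer $r\ge1$ and assume for now that
$$
mr\ge12. \tag{8}
$$
Let $M$ be a large even integer, and set $L=Mr$ and $S=\mathbb Z\times\{0,\dots,L\}$. Mark the points $u_j=(jr,0)$ and $v_j=(jr,L)$ on the two sides of the slab. For $N\ge0$ and $t\in\mathbb Z$, define
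$$
T_N(t)=F_S\Big(\sum_{j=1}^N(\delta_{u_j}-\delta_{v_{j+t}})\Big).
$$
This is the weight of $N$ lines that cross the slab with spacing $r$ and horizontal shift $tr$. We claim that, for $N\ge1$,
$$
\boxed{\,T_N(t)^2\ \le\ T_{N-1}(t)\,T_{N+1}(t)+T_N(t-1)\,T_N(t+1).\,} \tag{9}
$$
Indeed, let $a$ be the charge defining $T_N(t)$, and let $b$ be its translate by $re_1$. Then $F_S(b)=F_S(a)$, and the difference telescopes:
$$
a-b=\delta_{u_1}+\delta_{v_{N+1+t}}-\delta_{v_{1+t}}-\delta_{u_{N+1}} .
$$
Apply Lemma 1 with $H=G=S$, $\kappa=\delta_{u_1}$ and $Y=\{v_{1+t},u_{N+1}\}$. By translation invariance, the endpoint $v_{1+t}$ contributes the first product on the right of (9), and $u_{N+1}$ contributes the second.

With equality, (9) would be the Desnanot–Jacobi identity for Toeplitz determinants. That identity is a case of the octahedron recurrence, familiar for dimers from Kuo's condensation [Ku]. The inequality is enough to show that $M$ lines cost at most $mL$ each, plus a universal constant for each of the $M^2$ squares of side $r$ in an $L\times L$ region.

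**Proposition 3.** *Assume (8). For every large even $M$ there is $t\in\mathbb Z$ with*
$$
T_M(t)\ge\exp\big(-mLM-\tfrac{16}3M^2\big).
$$

*Proof.* For integers $0\le N\le M$ and $|t|\le2M$, set
$$
\psi(N,t)=\frac43M^{1/2}N^{3/2}+\frac{Nt^2}M,
\qquad
\rho(N,t)=T_N(t)\,e^{mLN+\psi(N,t)} .
$$
Note that $\psi(N,t)\le\frac{16}3MN$. By Lemma 2(b),
$$
\rho(1,0)\ge e^{\frac43\sqrt M}/(4Mr)^2>1
$$
for large $M$. Let $(N,t)$ maximise $\rho$, so that $\rho(N,t)>1$. It suffices to prove that $N=M$.

We have $N\ne0$, because $\rho(0,t)=1$.

We have $|t|\ne2M$. Otherwise (7) gives $T_N(t)\le N!\,e^{-2mLN}$, and since $mL\ge12M$,
$$
\rho(N,t)\le\big(Me^{-mL+16M/3}\big)^N\le1 .
$$

Suppose finally that $0<N<M$ and $|t|<2M$. Let $A$ and $B$ be the centred second differences of $\psi$ at $(N,t)$ in the variables $N$ and $t$, respectively. Comparing $\rho(N,t)$ with its four neighbours gives
$$
T_{N-1}(t)T_{N+1}(t)\le e^{-A}\,T_N(t)^2,\qquad T_N(t-1)T_N(t+1)\le e^{-B}\,T_N(t)^2 .
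$$
So (9) forces $1\le e^{-A}+e^{-B}$. But $B=2N/M$, and Jensen's inequality gives
$$
A=\int_{-1}^1(1-|\xi|)\sqrt{\frac M{N+\xi}}\,d\xi\ \ge\ \sqrt{\frac MN}.
$$
Hence $e^A>1+A^2/2\ge1+1/B$ and $e^B>1+B$. It follows that
$$
e^{-A}+e^{-B}<\frac B{1+B}+\frac1{1+B}=1,
$$
a contradiction. $\square$

## 5. From the slab to the box

It remains to cut a rectangle out of the slab and tile $\Lambda_R$ with it. A *$k$-crossing* of a rectangle is a charge $\sum_{i=1}^k(\delta_{x_i}-\delta_{y_i})$ with all $x_i$ in the bottom row and all $y_i$ in the top row. Repetitions are allowed.

**Lemma 4 (cutting).** *Assume (8), and let $H=\{-2L+1,\dots,3L\}\times\{0,\dots,L\}$. For every large even $M$, there is a $k$-crossing $b$ of $H$ with*
$$
M/2\le k\le M\qquad\text{and}\qquad F_H(b)\ge e^{-mLk-6M^2}.
$$

*Proof.* Take $t$ from Proposition 3. Let $Y$ consist of the $7L$ vertices on the top, left and right sides of $H$. Apply Lemma 1 to the charge defining $T_M(t)$ on $G=S$ and the zero charge on $H$, with $x_j=u_j$ for $1\le j\le M$. Since $F_S\le1$, there is $\mathbf y\in Y^M$ with
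$$
F_H(c_{\mathbf y})\ge(7L)^{-M}\,T_M(t).
$$
Let $k$ be the number of indices $j$ for which $y_j$ is in the top row. The other $M-k$ sinks lie on the left and right sides, at distance at least $2L$ from all the sources. Remove them one at a time using (6), each time bounding the sum by $M$ times its largest term. This leaves a $k$-crossing $b$ with
$$
F_H(c_{\mathbf y})\le(Me^{-2mL})^{M-k}F_H(b).
$$
For large $M$ we have $M!\,(7LM)^M\le e^{2M^2/3}$. Combining these bounds with Proposition 3 gives
$$
F_H(b)\ge M!\,\exp\big(-mLk+mL(M-k)-6M^2\big),
$$
which implies the claimed lower bound on $F_H(b)$.

On the other hand, $F_H(b)\le M!\,e^{-mLk}$ by (7). Therefore $mL(M-k)\le6M^2$, and $mL\ge12M$ gives $k\ge M/2$. $\square$

**Lemma 5 (tiling).** *Let $b$ be a $k$-crossing of a rectangle $H$ with $p$ columns and $q\ge2$ rows of vertices. Put $\eta=\beta e^{-\beta}/2$. For $0<s\le k/p$,*
$$
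\tau_\beta(s)\le\frac s{kq}\,\log\frac{k!}{\eta^k\,F_H(b)} .
$$

*Proof.* We can send $j\ge1$ units of current through a new edge $uv$ at a bounded cost:
$$
F_{G+uv}(a+j\delta_u-j\delta_v)\ge\frac{\eta^j}{j!}\,F_G(a). \tag{10}
$$
Indeed, by (1) the numerator on the left is at least $\frac{(\beta/2)^j}{j!}Z_G(a)$, while $Z_{G+uv}(0)\le e^\beta Z_G(0)$.

Write $\lambda=\eta^kF_H(b)/k!>0$. Below, implicit constants may depend on everything except $R$.

*Towers.* Stack $\lfloor(2R-1)/q\rfloor$ vertex-disjoint copies of $H$ directly on top of one another inside $\Lambda_{R-1}$. Give them alternately the charges $b$ and $b^*$, where $b^*$ is $-b$ reflected in the horizontal midline of $H$. Then $F_H(b^*)=F_H(b)$, and the sinks of each copy lie directly below the sources of the next, with the same multiplicities.

Cancel these sinks and sources by adding vertical edges. By (10), each layer of edges costs a factor no smaller than $\eta^k/k!$. With $O(1)$ further layers, move the remaining sources to the bottom row of $\Lambda_R$ and the remaining sinks to its top row. Since $F$ factorises over disjoint graphs, the resulting charged graph, which we call a tower, has $F\ge\lambda^{2R/q}e^{-O(1)}$.

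*Filling the box.* Place towers with their left sides at abscissae $-R+1+\lfloor ik/s\rfloor$, for $i=0,1,\dots$, as long as they fit strictly between the vertical sides of $\Lambda_R$. They are disjoint because $k/s\ge p$, and there are $2Rs/k+O(1)$ of them. Their union $G$ uses no edge of the boundary cycle of $\Lambda_R$. It carries a charge $a'$ with
$$
F_G(a')\ge\lambda^{4R^2s/(kq)}e^{-O(R)} .
$$

*Correcting the boundary.* On any $\ell$ consecutive sites of the bottom row, both $a'$ and $a_R$ have total charge $s\ell+O(1)$. On the top row, both have total charge $-s\ell+O(1)$. Thus $a_R-a'$ has bounded partial sums along the boundary cycle, and its total is zero. It is therefore the divergence of a bounded integer flow on that cycle. By (10), adding this flow costs a factor $e^{-O(R)}$.

Adding all remaining edges can only increase $F$, by Ginibre's inequality. So $F_{\Lambda_R}(a_R)\ge\lambda^{4R^2s/(kq)}e^{-O(R)}$, and (2) completes the proof. $\square$

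## 6. Proof of the upper bound

Let $0<s\le1/10$ and $r=\lfloor1/(10s)\rfloor$. Then $r\ge1$ and $10s\le1/r\le20s$.

Suppose first that $m(\beta)\ge12/r$. The rectangle in Lemma 4 has $p=5L$ columns and $q=L+1$ rows, and $k/p\ge1/(10r)\ge s$. Lemma 5 gives
$$
\frac{\tau_\beta(s)}s\ \le\ \frac{mLk+6M^2+k\log(M/\eta)}{kL}\ \le\ m+\frac{12}r+\frac{\log(M/\eta)}{Mr}.
$$
Letting $M\to\infty$, we obtain
$$
\tau_\beta(s)\le s\,m(\beta)+\frac{12s}r. \tag{11}
$$

Suppose instead that $m(\beta)<12/r$. By Lemma 2(a), there is $\beta'\in(0,\beta)$ with $m(\beta')=12/r$. Since $\tau_\beta(s)$ is nonincreasing in $\beta$, (11) at $\beta'$ gives
$$
\tau_\beta(s)\le\tau_{\beta'}(s)\le\frac{24s}r .
$$

In both cases $\tau_\beta(s)\le s\,m(\beta)+24s/r\le s\,m(\beta)+480s^2$. $\blacksquare$
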